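# Uniqueness of Equilibrium in Multi-Winner Contests with Heterogeneous Candidates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nested lottery contest of Clark and Riis is the standard extension of the Tullock contest to several winners. It describes a decision-maker who selects $k$ out of $n$ strategic candidates from noisy scores. For one winner, uniqueness of the equilibrium has been known since 1997. For several winners the game is not aggregative and, to our knowledge, uniqueness has been established only for identical candidates or under additional restrictions.

We prove that the contest with $k$ equal prizes has exactly one Nash equilibrium, in pure or mixed strategies. This holds for all $n$ and $k$, and for arbitrary individual rewards, concave impact functions and convex costs. The proof adapts the cutoff argument that Emelianov, Gast and Loiseau use for a continuum of candidates. In a finite contest the cutoff is random, and we control it by a variance inequality for exponential races. We also show that uniqueness fails in the general model with rank-dependent valuations, already with three candidates and two prizes. Finally, for a continuum of candidates, we prove uniqueness for any number of common prize tiers.

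## 1 Introduction

Admissions, grants and hiring rounds offer several positions to a finite pool of candidates. The candidates differ in what a position is worth to them, in their cost of effort, and in how favorably their effort is assessed. To predict the effect of a subsidy or a quota in such a competition, one first needs to know that the model has a single equilibrium.

The usual model is the *nested lottery contest* [2, 3]. Winners are drawn one at a time without replacement, with probabilities proportional to the impact of their efforts. With one winner this is the Tullock contest [19], whose equilibrium is unique under arbitrary heterogeneity [18]. That proof uses the fact that a payoff depends on the opponents only through their total impact, which is false with two or more winners. Even existence was not settled until the work of Fu, Wu and Zhu [9]. The same authors then proved uniqueness for identical players and for restricted classes of asymmetric contests [10]. This leaves the following question: *Is the equilibrium of a multi-winner contest unique when the candidates are arbitrarily different?*

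**The contest seen through its cutoff.** Emelianov, Gast and Loiseau [5] study selection from a continuum of candidates with Gaussian noise. They observe that candidates interact only through the selection cutoff. Each best response rises less than one-for-one with the cutoff, and the cutoff moves by a weighted average of these responses. Hence only one cutoff is self-consistent.

We carry this idea to finite contests. There the cutoff is random, it depends on which candidates are still competing for the last position, and each candidate sees a different distribution of it. We show that the "less than one-for-one" property still holds in a mean-square sense, and that this is enough.

**Overview of our results.**

- **With equal prizes, the equilibrium is unique** (Theorem 1). There is no restriction on the number of candidates, the number of winners or the degree of heterogeneity. Costs need not be differentiable, and some candidates may stay out. The equilibrium is in pure strategies.
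- **The marginal returns have a diagonally stable Jacobian** (Theorem 2). This is the main step. It also gives local stability of the equilibrium and monotonicity of each effort in the candidate's own reward (Corollary 1).
- **With rank-dependent valuations, uniqueness fails** (Theorem 3). We give an explicit contest with three candidates, two prizes, linear costs and two equilibria.
- **In a large population, any common schedule of prize tiers gives a unique equilibrium** (Theorem 4).

We do not settle one intermediate case: a finite contest with unequal prizes that all candidates value in the same proportions.

**Implications of our results.** When the outcome is "selected or not", comparisons between policies in this model do not depend on equilibrium selection. This includes quotas that reserve a fixed number of positions for each group, since they split the game into separate contests. When ranks matter and candidates disagree on their relative worth, uniqueness has to be checked.

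*Outline.* Section 2 reviews earlier work. Section 3 gives the model and the main theorem, and Section 4 contains the core of its proof. Section 5 treats unequal prizes. Section 6 covers stability and large populations, and Section 7 concludes. The remaining proofs are in Appendix A.

## 2 Related work

**Contests with one prize.** Szidarovszky and Okuguchi [18] prove existence and uniqueness for asymmetric lottery contests with concave technologies. Cornes and Hartley [4] develop the aggregative approach through share functions. The case $k=1$ of Theorem 1 is this classical result. Recent work treats the complexity of single-prize contests with convex technologies [12] and coarse correlated equilibria of two-player contests [17].

**Contests with several prizes.** Clark and Riis [2, 3] introduce the nested contest, and Fu and Lu [8] derive it from a noisy ranking. The closest works to ours are [9] and [10]. The existence part of Theorem 1 is due to [9], and we include a short proof because our assumptions are stated differently. Our comparison with [10] rests on the announced scope of that paper, and we claim no novelty for special cases covered by its sufficient conditions. Our contribution is a theorem for equal prizes with no condition on heterogeneity, and a counterexample for the general model.

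**Selection from a continuum.** Besides [5], cutoff equilibria are studied by Sahoo and Wager [16] for capacity-constrained treatment assignment, and by Azrieli and Chambers [1] for general success functions. These models have one cutoff. Theorem 4 allows several cutoffs that interact, for Gumbel noise.

**Tools for uniqueness.** Rosen's criterion [15] asks for one vector of weights that works at all profiles. Our weights depend on the profile, so we use the theory of P-matrices of Gale and Nikaidô [11] and of Moré and Rheinboldt [14] instead. We also use the FKG inequality [7] and standard facts on total positivity [6, 13].

## 3 The model

### 3.1 Candidates and selection rule

**Candidates.** There are $n$ candidates and $k$ positions, with $1\le k<n$. Candidate $i$ chooses an effort $m_i\ge0$, pays $c_i(m_i)$, and receives $v_i>0$ if selected. Her effort has impact $x_i=f_i(m_i)$. The functions $f_i$ and $c_i$ are continuous, strictly increasing and zero at zero. Each $f_i$ is concave and each $c_i$ is convex.

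We take $x_i$ as the strategy and set $C_i=c_i\circ f_i^{-1}/v_i$. This function is convex and strictly increasing, and it tends to infinity at the right end of its domain. We write $\partial C_i$ for its subdifferential, so that $\partial C_i(0)=(-\infty,C_i'(0+)]$. Candidate $i$ is *active* if $x_i>0$.

**Selection rule.** Winners are drawn successively among the remaining candidates, with probabilities proportional to their impacts. If fewer than $k$ candidates are active, the leftover positions are assigned uniformly among the inactive ones.

Equivalently, candidate $i$ *arrives* at an independent exponential time $T_i$ of rate $x_i$, and the first $k$ to arrive are selected. The score $-\log T_i$ is $\log x_i$ plus Gumbel noise, so the rule also selects the $k$ best noisy scores [8].

### 3.2 The game

Let $P_i(x)$ be the probability that $i$ is selected. Up to the factor $v_i$, her payoff is $P_i(x)-C_i(x_i)$. Define

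$$D=\{x\in\mathbb R_+^n:\ \text{at least } k+1 \text{ candidates are active}\}.$$

The *cutoff* $U_i$ faced by $i$ is the $k$-th arrival time among her rivals. It is finite when $x\in D$, and then

$$P_i(x)=1-\mathrm E\,e^{-x_iU_i},\qquad g_i(x):=\frac{\partial P_i}{\partial x_i}(x)=\mathrm E\big[U_ie^{-x_iU_i}\big].\tag{1}$$

We call $g_i$ the *marginal return* of $i$.

Write $X_S=\sum_{j\in S}x_j$. By the successive-draw description, $P_i$ is a rational function whose denominators are sums $X_S$ with $|S|\ge n-k+1$. Hence $g$ is smooth near every profile with at least $k$ active candidates. We set $A_{ij}(x)=-\partial g_i/\partial x_j$.

### 3.3 Existence and uniqueness of the Nash equilibrium

**Theorem 1 (Unique equilibrium).** *For all $n>k\ge1$ and all $(v_i,f_i,c_i)$ as above, the game has exactly one Nash equilibrium in mixed strategies. This equilibrium is pure, and it is the unique $x\in D$ such that*

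$$g_i(x)\in\partial C_i(x_i)\quad\text{for all } i.\tag{2}$$

The proof is completed in Appendix A.4. Its main ingredient is that $A(x)$ is a *P-matrix*, meaning that all its principal minors are positive. We establish this in Section 4.

### 3.4 Summary of main notation

Fix $x\in D$. Let $\mathcal S$ be the family of sets $S$ of size $n-k+1$ whose complement contains only active candidates. These are the possible pools of candidates still competing for the last position. Each pool contains at least two active candidates. The probability that exactly the candidates of $S$ have not arrived by time $t$ is

$$\pi_S(t)=e^{-X_St}\prod_{l\notin S}(1-e^{-x_lt}).$$

All sums over $S$ below range over $\mathcal S$.

| Symbol | Definition |
|---|---|
| $a_S,\ b_S$ | $\int_0^\infty t\,\pi_S(t)\,dt$ and $\int_0^\infty t^2\pi_S(t)\,dt$ |
| $\nu_S$ | probability law with density $t\,\pi_S(t)/a_S$ |
| $t_S$ | $b_S/a_S$, the mean of $\nu_S$ |
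| $Z_S$ | $X_St_S$ |
| $\sigma_{iS}$ | $x_i/X_S$, the share of $i$ in the pool $S$ |
| $z_{iS}$ | $x_it_S=\sigma_{iS}Z_S$ |
| $y_S$ | $\sum_{j\in S}\xi_j$, for a perturbation $\xi\in\mathbb R^n$ of $x$ |

## 4 Responses to a random cutoff

For motivation, suppose that the cutoff is a deterministic time $\tau$, as in a continuum. The marginal return is then $\tau e^{-x_i\tau}$. If $\tau$ falls by a small proportion $\theta>0$, the best response rises by a proportion between $0$ and $(1-1/(x_i\tau))\theta$, which is less than $\theta$. But $\theta$ is a weighted average of these proportions, so the change cannot sustain itself. This is the argument of [5] in the present setting. We now give its counterpart for finite contests.

### 4.1 Properties of the marginal returns

Lemma 1 decomposes the Jacobian over pools. The quantity $y_S/X_S$ plays the role of $\theta$ in the pool $S$. The proof is a computation, given in Appendix A.1.

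**Lemma 1 (Jacobian).** *Let $x\in D$ and $\psi(u)=u/(e^u-1)$. For all $\xi\in\mathbb R^n$ and $S\in\mathcal S$,*

$$(A\xi)_i=\sum_{S\ni i}a_S\big[(Z_S-1)\xi_i+(1-z_{iS})\,y_S\big],\tag{3}$$

$$Z_S=2+\int\sum_{l\notin S}\psi(x_lt)\,\nu_S(dt)\ \ge\ 2.\tag{4}$$

### 4.2 Dispersion of the cutoff

The obstacle to the cutoff argument is that $z_{iS}$ varies with the pool. The next lemma bounds this variation.

For an active candidate $i$, let $\mathrm E_i$ denote expectation over the pools $S\ni i$, with weights proportional to $a_S/\sigma_{iS}$. Write $z$, $\sigma$, $Z$ for the random variables $z_{iS}$, $\sigma_{iS}$, $Z_S$, and put $\bar z_i=\mathrm E_iz$ and $\bar\sigma_i=\mathrm E_i\sigma$. We have $0<\bar\sigma_i<1$, and (4) gives $\bar z_i\ge2\bar\sigma_i$.

**Lemma 2 (Variance inequality).** *For every $x\in D$ and every active $i$,*

$$\mathrm{Var}_i(z)\le\bar z_i\,(1-\bar\sigma_i).$$

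*Proof sketch.* When the first $k-1$ positions go to stronger rivals, $t_S$ is larger and $Z_S$ is smaller. The FKG inequality then shows that these two variables are negatively correlated under the weights $a_S$. This bounds the variance by $\bar z_i(1-\bar\sigma_i)$ times the difference between two weighted means of $z$. A likelihood-ratio comparison shows that this difference is at most $1$. The full proof is in Appendix A.2. ∎

### 4.3 Diagonal stability

We now combine the two lemmas. Identity (6) below says that the movement of the cutoff in each pool is the share-weighted average of the individual movements. The positivity of each $Q_i$ is the mean-square form of "less than one-for-one".

**Theorem 2 (Diagonal stability).** *Let $x\in D$. Set $\eta_i=1/(1+\bar z_i-2\bar\sigma_i)$ for active candidates and $\eta_i=1$ for the others. Then $\eta_i\in(0,1]$ and*

$$\sum_i\eta_i\,\xi_i\,(A(x)\xi)_i>0\qquad\text{for all }\xi\ne0.\tag{5}$$

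*In particular, $A(x)$ is a P-matrix.*

*Proof.* The bound on $\eta_i$ follows from $\bar z_i\ge2\bar\sigma_i$. Since $\sum_{i\in S}\sigma_{iS}=1$ and $\sum_{i\in S}\xi_i=y_S$, we have

$$\sum_i\sum_{S\ni i}a_S\big(\sigma_{iS}\,y_S^2-\xi_i\,y_S\big)=0.\tag{6}$$

Adding (6) and using (3), the left side of (5) equals $\sum_iQ_i$, where

$$Q_i=\sum_{S\ni i}a_S\Big[\eta_i(Z_S-1)\xi_i^2-\big(1+\eta_i(z_{iS}-1)\big)\xi_iy_S+\sigma_{iS}y_S^2\Big].$$

It suffices to show that each $Q_i$ is at least a positive multiple of $\xi_i^2$.

If $i$ is inactive, then $\sigma_{iS}=z_{iS}=0$ and $\eta_i=1$. So $Q_i=\xi_i^2\sum_{S\ni i}a_S(Z_S-1)$, and the coefficient is positive by (4).

If $i$ is active, minimize each bracket over $y_S$. With $W_i=\sum_{S\ni i}a_S/\sigma_{iS}$, this gives

$$Q_i\ge\frac{W_i\,\xi_i^2}{4}\ \mathrm E_i\Big[4\eta_i(z-\sigma)-\big(1+\eta_i(z-1)\big)^2\Big].$$

The expectation equals

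$$2\eta_i(1+\bar z_i-2\bar\sigma_i)-1-\eta_i^2\,\mathrm E_i(z-1)^2=\eta_i^2\big[\eta_i^{-2}-(\bar z_i-1)^2-\mathrm{Var}_i(z)\big].$$

Now $\eta_i^{-2}-(\bar z_i-1)^2=4(\bar z_i-\bar\sigma_i)(1-\bar\sigma_i)$, which is at least $2\bar z_i(1-\bar\sigma_i)$. By Lemma 2, the expectation is at least $\eta_i^2\bar z_i(1-\bar\sigma_i)>0$. This proves (5).

By (5), every $\xi\ne0$ has an index $i$ with $\xi_i(A\xi)_i>0$. This property characterizes P-matrices [11]. ∎

The next lemma turns this local property into a global one. It is classical for positive profiles. Appendix A.3 extends it to profiles with inactive candidates.

**Lemma 3 (From local to global).** *Let $\Omega$ be a relatively open subset of $\mathbb R_+^n$ that contains $(0,\infty)^n$. Suppose that $g$ is $C^1$ near each point of $\Omega$, and that minus its Jacobian is a P-matrix on $\Omega$. Then for distinct $x,x'\in\Omega$ there is an index $i$ with*

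$$(x_i'-x_i)\big(g_i(x')-g_i(x)\big)<0.$$

Subdifferentials of convex functions are monotone. Theorem 2 and Lemma 3 therefore show that (2) has at most one solution in $D$.

## 5 Effects of unequal prizes on uniqueness

In the general nested contest, prizes are attached to ranks, and valuations may differ across candidates. We show that Theorem 1 does not extend to this model. The example has the smallest possible size, since a contest between two candidates has in effect a single prize.

Take $n=3$, with $f_i(m)=c_i(m)=m$. Candidate $i$ values the first rank at $d_i+d_i'$, the second at $d_i'$, and the third at $0$. Ties between inactive candidates are broken uniformly. Her payoff is

$$d_iP_i^{(1)}(x)+d_i'P_i^{(2)}(x)-x_i,$$

where $P_i^{(k)}$ is the probability of being among the first $k$. Define

$$\rho_1=\frac2{27^2}-\frac2{28^2}>0,\qquad \rho_2=\frac14+\frac{26}{27^2}-\frac{27}{28^2}>\frac14 .$$

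**Theorem 3 (Multiple equilibria).** *Let*

$$(d_1,d_2,d_3)=(28,28,1),\qquad (d_1',d_2',d_3')=\Big(\frac{13}{14\rho_1},\ \frac1{28\rho_2},\ \frac{757}{784\rho_2}\Big).$$

*Every candidate strictly prefers a better rank, and both $(7,7,0)$ and $(26,1,1)$ are Nash equilibria.*

*Proof.* Let $j,l$ be the rivals of $i$, and let $X=x_1+x_2+x_3$. We have $P_i^{(1)}=x_i/X$. Inclusion–exclusion gives $P_i^{(2)}=\frac{x_i}{x_i+x_j}+\frac{x_i}{x_i+x_l}-\frac{x_i}X$. The marginal returns are therefore

$$g_i^{(1)}=\frac{x_j+x_l}{X^2},\qquad g_i^{(2)}=\frac{x_j}{(x_i+x_j)^2}+\frac{x_l}{(x_i+x_l)^2}-\frac{x_j+x_l}{X^2}.$$

At the two profiles they take the following values.

| Profile | $g^{(1)}$ | $g^{(2)}$ |
|---|---|---|
| $(26,1,1)$ | $(2,27,27)/784$ | $(\rho_1,\rho_2,\rho_2)$ |
| $(7,7,0)$ | $(1,1,2)/28$ | $(0,0,3/14)$ |

By (1), a candidate with two active rivals has a payoff that is concave in her own effort. At $(26,1,1)$ we have $d_ig_i^{(1)}+d_i'g_i^{(2)}=1$ for each $i$, so this profile is an equilibrium.

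At $(7,7,0)$, the derivative of candidate 3's payoff is $(1+3d_3')/14-1$. It is negative because $d_3'<4$, so staying out is optimal. A candidate $i\in\{1,2\}$ who plays $s>0$ earns $d_i'+28s/(s+7)-s$. This is maximal at $s=7$, with value $d_i'+7$. Playing $0$ earns only $d_i'/2$. ∎

The inactive candidate is not essential. For every $i$, moving from $(7,7,0)$ to $(26,1,1)$ strictly lowers $g_i^{(1)}$ and strictly raises $g_i^{(2)}$. The same is true starting from $(7,7,\varepsilon)$ for small $\varepsilon>0$. We can then choose $d_i,d_i'>0$ so that $d_ig_i^{(1)}+d_i'g_i^{(2)}=1$ at both profiles. This gives two equilibria in which everyone is active.

## 6 Complementary results

### 6.1 Stability and the effect of rewards

We return to equal prizes. Theorem 2 has two further consequences.

**Corollary 1 (Comparative statics and stability).**

1. *If $v_i$ increases and all other parameters are fixed, the equilibrium effort of $i$ does not decrease.*
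2. *Suppose that all candidates are active at the equilibrium and that each $C_i$ is $C^2$. For any speeds $\gamma_i>0$, the equilibrium is locally asymptotically stable under the dynamics $\dot x_i=\gamma_i\big(g_i(x)-C_i'(x_i)\big)$.*

*Proof.* For (1), the function $C_i$ is replaced by $\lambda C_i$ with $0<\lambda<1$. Let $x$ and $x'$ be the old and new equilibria, and suppose that $x_i'<x_i$. Then

$$g_i(x')\le\lambda C_i'(x_i'+)\le C_i'(x_i-)\le g_i(x).$$

Together with (2) for the other candidates, this gives $(x_j'-x_j)(g_j(x')-g_j(x))\ge0$ for all $j$. That contradicts Lemma 3.

For (2), the linearized system is $\dot\xi_i=-\gamma_i\big((A\xi)_i+C_i''\xi_i\big)$. By (5), $\sum_i\eta_i\xi_i^2/\gamma_i$ is a strict Lyapunov function for it. ∎

### 6.2 Large populations with several prize tiers

Now consider a continuum of candidates with $n$ types. Type $i$ has mass $p_i>0$, with $\sum_ip_i=1$, and normalized cost $C_i$ as in Section 3. Fix fractions $0<\alpha_1<\dots<\alpha_K<1$. A candidate receives an increment $d_l>0$ for being in the best fraction $\alpha_l$, and the increments add up. They are common to all types, up to the factor $v_i$ absorbed in $C_i$.

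Let $D^\infty$ be the set of $x\in\mathbb R_+^n$ whose active types have total mass greater than $\alpha_K$. For $x\in D^\infty$, the cutoffs $0<\tau_1<\dots<\tau_K$ are defined by

$$\sum_ip_ie^{-x_i\tau_l}=1-\alpha_l.\tag{7}$$

An *equilibrium* is a profile $x\in D^\infty$ in which each $x_i$ maximizes $\sum_ld_l(1-e^{-s\tau_l})-C_i(s)$ over $s$, with the cutoffs taken as given. This objective is strictly concave, so there is no loss in assuming that candidates of the same type act alike.

**Theorem 4 (Several tiers).** *For all masses, costs, tiers and increments, the large contest has exactly one equilibrium.*

*Proof sketch.* Several cutoffs can move in opposite directions, so the argument for one cutoff does not apply directly. We split the range of impacts into intervals on which the movement of the cutoffs has a constant effect, in sign, on the expected prize. The "less than one-for-one" bound holds on each interval. Total positivity of the kernel $e^{-s\tau}$ allows us to add these bounds. The full proof is in Appendix A.5. ∎

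## 7 Concluding discussion

Equal prizes give a unique equilibrium in the nested lottery contest, whatever the heterogeneity, while rank-dependent valuations can give several. We note three limits of these results.

*Common unequal prizes in finite contests.* Suppose that all candidates value a decreasing sequence of prizes in the same proportions. Theorem 1 covers sequences with a single step, and Theorem 4 covers the continuum version. We do not know whether uniqueness holds for all such sequences when $n$ is finite. The weights in Theorem 2 depend on $k$, so the inequalities (5) for different steps cannot simply be added.

*Other noise distributions.* Lemmas 1 and 2 use the exponential form of the race. Finite contests with Gaussian noise, or with the group-dependent variances of [5], need further arguments.

*Global dynamics.* Corollary 1 is a local statement. We have not shown that any learning process converges from every starting point.

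## A Missing proofs

### A.1 Proof of Lemma 1

We prove (3) for strictly positive $x$. It then extends to $D$ by continuity, because $a_S$ and $b_S$ are continuous and both vanish when the complement of $S$ contains an inactive candidate.

Let $G(t)=\mathrm P(U_i\le t)$. The $k$-th rival of $i$ arrives at time $t$ when exactly $k-1$ rivals have arrived before and one more arrives at $t$. Hence

$$e^{-x_it}G'(t)=\sum_{S\ni i}(X_S-x_i)\,\pi_S(t).\tag{8}$$

By (1),

$$A_{ii}=\mathrm E[U_i^2e^{-x_iU_i}]=\sum_{S\ni i}(X_S-x_i)\,b_S.$$

For the other entries, integration by parts gives

$$g_i=\int_0^\infty(1-x_it)\,e^{-x_it}\,(1-G(t))\,dt.$$

For $j\ne i$, the derivative $\partial G(t)/\partial x_j$ is $te^{-x_jt}$ times the probability that exactly $k-1$ candidates other than $i$ and $j$ have arrived by time $t$. Therefore

$$A_{ij}=\int_0^\infty t(1-x_it)\sum_{S\ni i,j}\pi_S(t)\,dt=\sum_{S\ni i,j}(a_S-x_ib_S).$$

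Summing over $j$,

$$(A\xi)_i=\sum_{S\ni i}\big[(X_S-x_i)b_S\,\xi_i+(a_S-x_ib_S)(y_S-\xi_i)\big],$$

which is (3).

Finally,

$$\big(t^2\pi_S(t)\big)'=t\,\pi_S(t)\Big(2-X_St+\sum_{l\notin S}\psi(x_lt)\Big).$$

The left side integrates to zero over $(0,\infty)$, which gives (4). ∎

### A.2 Proof of Lemma 2

Fix an active $i$. Let $\hat{\mathrm E}$ denote expectation over the pools $S\ni i$ with weights proportional to $a_S$, so that $\hat{\mathrm E}F=\mathrm E_i[\sigma F]/\bar\sigma_i$. Define

$$\hat z=\hat{\mathrm E}z,\qquad \check z=\frac{\mathrm E_i[(1-\sigma)z]}{1-\bar\sigma_i}.$$

Then $\bar z_i=\bar\sigma_i\hat z+(1-\bar\sigma_i)\check z$. For each active rival $l$ of $i$, put $r_l(t)=e^{x_lt}-1$.

**Step 1: $\hat{\mathrm E}[zZ]\le\hat{\mathrm E}z\;\hat{\mathrm E}Z$.**

We use the FKG inequality [7] in the following form. Let a positive weight $a$ on a finite distributive lattice satisfy $a_{R\vee R'}\,a_{R\wedge R'}\ge a_Ra_{R'}$. Then, under the normalized weight, a nondecreasing function and a nonincreasing function have nonpositive covariance.

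Label the active rivals of $i$ in nondecreasing order of impact. Identify a pool $S\ni i$ with its complement $R=\{l_1<\dots<l_{k-1}\}$, and index $\pi,a,\nu,t,Z$ by $R$. Under the coordinatewise order, these increasing tuples form a distributive lattice. For $k=1$ the lattice is a single point. With $X=\sum_jx_j$, we have

$$\pi_R(t)=e^{-Xt}\prod_{l\in R}r_l(t).$$

The logarithmic derivative of $r_l$ is $x_l/(1-e^{-x_lt})$, which is increasing in $x_l$. Hence, if $R\le R'$, the ratio $\pi_{R'}/\pi_R$ is nondecreasing in $t$. In particular, $\nu_{R'}$ stochastically dominates $\nu_R$. We draw three conclusions.

- The mean $t_R$, and so $z=x_it_R$, is nondecreasing in $R$.
- $Z_R$ is nonincreasing in $R$. Indeed, $\psi$ is decreasing. So the integrand in (4) is smaller for $R'$ than for $R$, and it is nonincreasing in $t$.
- The weight $a_R$ satisfies the lattice condition. For arbitrary $R$ and $R'$, the functions $F=\pi_R/\pi_{R\wedge R'}$ and $\tilde F=\pi_{R'}/\pi_{R\wedge R'}$ are nondecreasing in $t$, and $F\tilde F=\pi_{R\vee R'}/\pi_{R\wedge R'}$. Two nondecreasing functions of one real variable have nonnegative covariance. Applying this under $\nu_{R\wedge R'}$ gives
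$$\frac{a_{R\vee R'}}{a_{R\wedge R'}}\ge\frac{a_R}{a_{R\wedge R'}}\cdot\frac{a_{R'}}{a_{R\wedge R'}}.$$

The FKG inequality now gives the claim.

**Step 2: $\hat z-\check z\le1$.**

Let $q(t)$ be the probability that exactly $k-1$ rivals of $i$ have arrived by time $t$. Then $\sum_{S\ni i}\pi_S(t)=e^{-x_it}q(t)$. Using this identity and (8),

$$\hat z=x_i\frac{\int t^2e^{-x_it}q(t)\,dt}{\int t\,e^{-x_it}q(t)\,dt},\qquad \check z=x_i\frac{\int t^2e^{-x_it}G'(t)\,dt}{\int t\,e^{-x_it}G'(t)\,dt},$$

where all integrals are over $(0,\infty)$. Put $H(t)=\int_0^tsG'(s)\,ds$. Integration by parts gives

$$\int te^{-x_it}G'\,dt=x_i\int e^{-x_it}H\,dt,\qquad \int t^2e^{-x_it}G'\,dt=\int(x_it-1)e^{-x_it}H\,dt.$$

Therefore

$$\check z+1=x_i\frac{\int t\,e^{-x_it}H(t)\,dt}{\int e^{-x_it}H(t)\,dt}.$$

To prove $\check z+1\ge\hat z$, it is thus enough to show that the likelihood ratio $H(t)/(tq(t))$ is nondecreasing. Write

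$$\frac{H(t)}{t\,q(t)}=\frac{H(t)}{G(t)}\cdot\frac{G(t)}{t\,q(t)}.$$

The first factor is $\mathrm E[U_i\mid U_i\le t]$, which is nondecreasing.

For the second factor, let $e_h$ be the elementary symmetric polynomial of degree $h$, in as many variables as $i$ has active rivals. Exactly $h$ rivals have arrived by time $t$ with probability $e^{-(X-x_i)t}e_h(r(t))$. Setting $w_l(t)=r_l(t)/t$, we get

$$\frac{G(t)}{t\,q(t)}=\sum_{h\ge k}t^{h-k}\,\frac{e_h(w(t))}{e_{k-1}(w(t))}.$$

Each $w_l$ is increasing in $t$. Each ratio $e_h/e_{h-1}$ is nondecreasing in each variable. Indeed, its partial derivative has the sign of $e_{h-1}^2-e_he_{h-2}$ evaluated on the other variables, and this is nonnegative by Newton's inequalities. So every term of the sum is nondecreasing in $t$, which proves the claim.

**Step 3: conclusion.**

Since $z=\sigma Z$, we have $\bar z_i=\bar\sigma_i\hat{\mathrm E}Z$ and $\mathrm E_iz^2=\bar\sigma_i\hat{\mathrm E}[zZ]$. Step 1 gives $\mathrm E_iz^2\le\bar z_i\hat z$. By Step 2,

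$$\mathrm{Var}_i(z)\le\bar z_i(\hat z-\bar z_i)=\bar z_i(1-\bar\sigma_i)(\hat z-\check z)\le\bar z_i(1-\bar\sigma_i).\qquad∎$$

### A.3 Proof of Lemma 3

We use two published facts.

- For every P-matrix $B$ there is a strictly positive vector $u$ such that $Bu$ is strictly positive [11].
- If the Jacobian of a differentiable map $F$ is a P-matrix throughout a rectangle, then any two distinct points $x,x'$ of the rectangle have an index $i$ with $(x_i'-x_i)(F_i(x')-F_i(x))>0$ [11, 14].

The second fact, applied to $F=-g$, proves the lemma when $x$ and $x'$ are strictly positive.

In general, let $J=\{i:x_i\ne x_i'\}$, and let $s_i$ be the sign of $x_i'-x_i$ for $i\in J$. Suppose that the conclusion fails, so that $s_i(g_i(x')-g_i(x))\ge0$ for all $i\in J$.

The matrix $B=(s_is_jA_{ij}(x))_{i,j\in J}$ is a P-matrix, because its principal minors are principal minors of $A(x)$. Choose $u>0$ with $Bu>0$. Set $\xi_i=s_iu_i$ on $J$ and $\xi_i=0$ elsewhere.

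For small $\varepsilon>0$, the point $\tilde x=x+\varepsilon\xi$ belongs to $\Omega$. It differs from $x'$ exactly on $J$, with the same signs $s_i$. Moreover, for $i\in J$,

$$s_i\big(g_i(x')-g_i(\tilde x)\big)\ge s_i\big(g_i(x)-g_i(\tilde x)\big)=\varepsilon(Bu)_i+o(\varepsilon)>0.$$

These strict inequalities persist when we add a small $\delta>0$ to every coordinate of both $\tilde x$ and $x'$. The two resulting points are strictly positive and violate the conclusion of the lemma. This is a contradiction. ∎

### A.4 Proof of Theorem 1

**Equilibria are the solutions of (2).** Fix the impacts of the rivals of $i$. If at least $k$ of them are active, $P_i$ is strictly concave in $x_i$ by (1). Otherwise $P_i=1$ for $x_i>0$ and $P_i<1$ for $x_i=0$. This function is also concave.

Consider a mixed equilibrium. If $i$ almost surely had fewer than $k$ active rivals, she would have no best response. So she has at least $k$ active rivals with positive probability. Her expected payoff is then strictly concave, and her strategy is pure.

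It follows that the equilibrium is pure and that every candidate has at least $k$ active rivals. Applying this to an active candidate shows that the equilibrium lies in $D$. On $D$, concavity makes (2) necessary and sufficient for equilibrium.

**Uniqueness.** Two distinct solutions $x,x'\in D$ of (2) would satisfy $(x_i'-x_i)(g_i(x')-g_i(x))\ge0$ for every $i$. This contradicts Theorem 2 and Lemma 3.

**Existence.** Choose $B_i$ with $C_i(B_i)>2$. Take $\varepsilon>0$ small enough that $C_i(\varepsilon)<1$ for all $i$. The game restricted to $\prod_i[\varepsilon,B_i]$ has continuous payoffs that are concave in the own strategy. It therefore has a pure equilibrium $x^\varepsilon$ [15].

Playing $B_i$ is worse than playing $\varepsilon$, so $x_i^\varepsilon<B_i$. Hence

$$g_i(x^\varepsilon)\le C_i'(x_i^\varepsilon+)\le C_i'(B_i+),\qquad\text{and}\qquad g_i(x^\varepsilon)\ge C_i'(x_i^\varepsilon-)\ \text{ if }x_i^\varepsilon>\varepsilon.\tag{9}$$

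Let $T_{(k)}$ be the $k$-th arrival time, and let $x_{[k]}$ be the $k$-th largest impact. By (1), $g_i=\mathrm E[T_{(k)}\mathbf 1\{T_i>T_{(k)}\}]$. At least one of the $n-k+1$ weakest candidates has arrived by time $T_{(k)}$, so

$$\sum_ig_i(x)=(n-k)\,\mathrm E\,T_{(k)}\ge\frac{n-k}{n\,x_{[k]}}.$$

By (9), $x^\varepsilon_{[k]}$ stays bounded away from zero as $\varepsilon\to0$. A limit point $x^*$ of $x^\varepsilon$ thus has at least $k$ active candidates, and $g$ is continuous at $x^*$. Passing to the limit in (9) gives $g_i(x^*)\in\partial C_i(x_i^*)$ for all $i$.

In particular, $g_i(x^*)>0$ for every active $i$. If exactly $k$ candidates were active, each of them would win surely and would have $g_i(x^*)=0$. Hence $x^*\in D$, and it solves (2). ∎

### A.5 Proof of Theorem 4

In this section we put $g_i(x)=\sum_ld_l\tau_le^{-x_i\tau_l}$, where $\tau_l=\tau_l(x)$ is given by (7). By the implicit function theorem, $g$ is smooth near each point of $D^\infty$. The equilibria are the solutions of (2) in $D^\infty$.

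**Existence.** Choose $B_i$ with $C_i(B_i)>1+\sum_ld_l$, and take $\varepsilon$ small. Restrict actions to $\prod_i[\varepsilon,B_i]$. The map from a profile to the restricted best responses to its cutoffs is continuous. By Brouwer's theorem it has a fixed point $x^\varepsilon$, which satisfies (9).

By (7), $\sum_ip_ig_i=\sum_ld_l\tau_l(1-\alpha_l)$. So the cutoffs stay bounded as $\varepsilon\to0$. Along a subsequence, the profiles and the cutoffs converge to a solution of (7) with finite cutoffs. The limit profile therefore lies in $D^\infty$, and it satisfies (2).

**The Jacobian.** For uniqueness it suffices, by Lemma 3, to show that $A=-\partial g/\partial x$ is a P-matrix at each $x\in D^\infty$.

By (7), a perturbation $\xi$ changes $\tau_l$ at rate $-\tau_l\theta_l$, where

$$\theta_l=\frac1{\Lambda_l}\sum_jp_j\xi_je^{-x_j\tau_l},\qquad \Lambda_l=\sum_jp_jx_je^{-x_j\tau_l}.$$

Define

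$$\varphi(s)=\sum_ld_l\tau_l\theta_le^{-s\tau_l},\qquad \Gamma(s)=\sum_ld_l\tau_l^2e^{-s\tau_l},\qquad \kappa(s,u)=\sum_l\frac{d_l\tau_l^2}{\Lambda_l}e^{-(s+u)\tau_l}.$$

Differentiating $g_i$ gives

$$(A\xi)_i=\varphi(x_i)+x_i\varphi'(x_i)+\Gamma(x_i)\,\xi_i.\tag{10}$$

The definitions also give

$$-\varphi'(s)=\sum_jp_j\xi_j\,\kappa(s,x_j),\qquad \Gamma(s)=\sum_jp_jx_j\,\kappa(s,x_j).\tag{11}$$

We use three standard facts [6, 13].

- A nonzero combination of $K$ distinct real exponentials has at most $K-1$ real zeros.
- For increasing $s_1,\dots,s_L$ and $u_1,\dots,u_L$ with $L\le K$, we have $\det[\kappa(s_a,u_b)]>0$. This follows from the Cauchy–Binet formula and the strict total positivity of the exponential kernel.
- If all minors of a square matrix $M$ are nonnegative, then $\det M\le M_{aa}\det M^{(a)}$ for every $a$, where $M^{(a)}$ omits row $a$ and column $a$. This is Fischer's inequality for totally nonnegative matrices [6, Chapter 6].

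Suppose that $A$ is not a P-matrix. Then some $\xi\ne0$ satisfies $\xi_i(A\xi)_i\le0$ for all $i$. If all $\theta_l$ were zero, (10) would force $\xi=0$. So $\varphi$ is not identically zero.

**A bound on each interval.** Let $\zeta_1<\dots<\zeta_{L-1}$ be the positive points at which $\varphi$ changes sign. Then $1\le L\le K$. Put $\zeta_0=0$. Choose $\zeta_L$ larger than $\zeta_{L-1}$ and than all the $x_j$, such that $\varphi(\zeta_L)\varphi'(\zeta_L)<0$. Every sufficiently large number will do.

Let $J_a=[\zeta_{a-1},\zeta_a]$ and $\epsilon_a=(-1)^{a-1}$. Replacing $\xi$ by $-\xi$ if necessary, we have $\epsilon_a\varphi\ge0$ on $J_a$. Define

$$\beta_a=\max_{s\in J_a}\frac{-\epsilon_a\varphi'(s)}{\Gamma(s)},$$

and let $s_a\in J_a$ attain the maximum.

Each $\beta_a$ is positive. For $a<L$, this holds because $\epsilon_a\varphi$ takes a positive value in $J_a$ and vanishes at $\zeta_a$. For $a=L$, it holds by the choice of $\zeta_L$. The signs of $\varphi'(s_a)$ alternate, so $s_1<\dots<s_L$.

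We claim that

$$\epsilon_a\xi_j\le\beta_ax_j\qquad\text{whenever }x_j\in J_a.\tag{12}$$

This is clear if $\epsilon_a\xi_j\le0$. Otherwise $\epsilon_a(A\xi)_j\le0$, and (10) gives

$$\Gamma(x_j)\,\epsilon_a\xi_j\le-\epsilon_a\varphi(x_j)+x_j\beta_a\Gamma(x_j).\tag{13}$$

Since $\epsilon_a\varphi(x_j)\ge0$, this proves (12).

**The case $L=1$.** By (11) and (12),

$$\beta_1\Gamma(s_1)=\sum_jp_j\xi_j\kappa(s_1,x_j)\le\beta_1\sum_jp_jx_j\kappa(s_1,x_j)=\beta_1\Gamma(s_1).$$

Equality forces $\xi=\beta_1x$. Then $\theta_l=\beta_1$ for all $l$, and so $\varphi>0$. For an active type $j$, (13) now gives $\xi_j<\beta_1x_j$, a contradiction.

**The case $L\ge2$.** Let $\Psi(u)$ be the determinant of the $L\times L$ matrix of values of $\kappa$, with rows indexed by $s_1,\dots,s_L$ and columns indexed by $u,\zeta_1,\dots,\zeta_{L-1}$. Expanding along the first column gives

$$\Psi(u)=\sum_a\epsilon_a\mu_a\,\kappa(s_a,u),$$

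where $\mu_a>0$ is the minor that omits row $a$ and the first column.

For $u\in J_a$, move the first column to position $a$. The column indices are then in nondecreasing order, so all minors of the new matrix are nonnegative. Its determinant is $\epsilon_a\Psi(u)$. Fischer's inequality gives

$$0\le\epsilon_a\Psi(u)\le\mu_a\,\kappa(s_a,u)\qquad\text{for }u\in J_a.\tag{14}$$

Assign each type $j$ to one index $a(j)$ with $x_j\in J_{a(j)}$. By (11), (12) and (14),

$$\sum_a\mu_a\beta_a\Gamma(s_a)=\sum_jp_j\xi_j\Psi(x_j)\le\sum_a\mu_a\beta_a\sum_{j:\,a(j)=a}p_jx_j\,\kappa(s_a,x_j)<\sum_a\mu_a\beta_a\Gamma(s_a).$$

The last inequality is strict because an active type appears in only one of the $L\ge2$ inner sums. This contradiction shows that $A$ is a P-matrix. ∎
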